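\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\dR}{\widehat{L\Omega}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ZL}{\mathrm{ZL}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
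\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}

\title{The Chern classes of a $p$-seminormal complex variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Lefschetz $(1,1)$-theorem for seminormal varieties to every
codimension $p$. In particular, on a quasi-projective local complete
intersection whose singular locus has codimension $>p$, the rational Chern
classes of degree $2p$ are exactly the classes supported on a subset of
codimension $p$ in general position. The bound is sharp.
\end{abstract}

\section{Introduction}

For a complex variety $X$, let $\Ch^p(X)$ be the image of the Chern character
$\ch_p:K_0(X)_\Q\to H^{2p}(X,\Q)$, so that $\Ch^1(X)=\NS(X)_\Q$. On a smooth
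variety this is the span of the algebraic cycles. By Bloch and Ogus \cite{BO}
it then has two topological descriptions,
$$\Ch^p(X)=N^pH^{2p}(X,\Q)=L^pH^{2p}(X,\Q).$$
Here $N$ is the filtration by codimension of support, and $L$ is the Leray
filtration for the map from the analytic to the Zariski topology.

On a singular variety both descriptions fail, and Hodge classes need not be
Chern classes; see \cite[Appendix A]{Ja} and \cite{BVS}. For divisors one has
to combine a Hodge condition with a Zariski-local one. Barbieri-Viale,
Rosenschon and Srinivas \cite{BRS} proved that
\begin{equation}\label{brs}
\NS(X)=F^1\cap H^2_{\ZL}(X,\Z)
\end{equation}
for proper seminormal $X$, where $\ZL$ stands for Zariski locally trivial.
The normal projective case is due to Biswas and Srinivas \cite{BiS}; for finite
fields see \cite{SS}. Biswas and Srinivas also asked whether
\begin{equation}\label{question}
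\Ch^p(X)=F^p\cap L^pH^{2p}(X,\Q)
\end{equation}
for normal projective $X$ and all $p$. They observed that this follows from
work of Collino \cite{Co} if $X$ has one singular point.

We extend \eqref{brs} to all $p$. Two definitions are needed. Let
$L\Omega^j_X$ be the $j$-th derived exterior power of the cotangent complex
over $\C$, let $\DB^j_X$ be the $j$-th Du Bois complex, and put
$\Delta^j_X=\cone(L\Omega^j_X\to\DB^j_X)$. We call $X$ \emph{$p$-seminormal} if
$$\cH^b(\Delta^j_X)=0\qquad\text{whenever } 0\le j<p \text{ and } b+j<p.$$
By Proposition \ref{lci}, $1$-seminormal means seminormal, and \emph{every local
complete intersection whose singular locus has codimension $>p$ is
$p$-seminormal}. The singularities need not be rational or Du Bois.

Next, let $\cS$ be a family of irreducible closed subsets of $X$. For closed
$Z\subseteq X$ we write $\codim_\cS Z\ge q$ if $\dim(Z\cap V)\le\dim V-q$ for
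all $V\in\cS$, with $\dim\emptyset=-\infty$. Let
$N^p_\cS\subseteq H^{2p}(X,\Q)$ consist of the classes which vanish on the
complement of some $Z$ with $\codim_\cS Z\ge p$. A family is \emph{sufficiently
large} if it contains a certain finite family depending only on $X$ and $p$,
described at the end of Section 2.

\begin{theorem}\label{main}
Let $X$ be a $p$-seminormal quasi-projective complex variety, and let $\cS$ be
a sufficiently large finite family. For $\alpha\in H^{2p}(X,\Q)$ the following
are equivalent.
\begin{itemize}
\item[(a)] $\alpha\in\Ch^p(X)$.
\item[(b)] $\alpha\in N^p_\cS$.
\item[(c)] $\alpha$ is the image of a Zariski locally trivial class in
$F^p\cap H^{2p}_Z(X,\Q)$, for some closed $Z$ with $\codim_\cS Z\ge p-1$.
\end{itemize}
\end{theorem}

No conjecture on algebraic cycles is assumed. The theorem follows from a more
precise one, in which the support is fixed and $X$ need not be
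quasi-projective. Let $\Ch^p_Z(X)\subseteq H^{2p}_Z(X,\Q)$ be the span of the
classes $\ch_p$ of perfect complexes supported on $Z$.

\begin{theorem}\label{supports}
Let $X$ be a $p$-seminormal complex variety, $\cS$ a sufficiently large finite
family, and $Z\subseteq X$ closed.
\begin{itemize}
\item[(i)] If $\codim_\cS Z\ge p$, then $\Ch^p_Z(X)=H^{2p}_Z(X,\Q)$.
\item[(ii)] If $\codim_\cS Z\ge p-1$, then $\Ch^p_Z(X)$ consists of those
classes in $F^p\cap H^{2p}_Z(X,\Q)$ which lie in $\Ch^p_Z$ Zariski locally
on $X$.
\end{itemize}
\end{theorem}

Formula \eqref{brs} is the case $p=1$, $Z=X$ of (ii); see Remark \ref{integral}
for the integral coefficients.

We turn to \eqref{question}. Let $M^p\subseteq F^p\cap H^{2p}(X,\Q)$ be the
image of cdh-motivic cohomology. For projective $X$, Arapura \cite{Ar} proved
that this inclusion is an equality when $p=1$. He conjectured that it is an
equality for all $p$ when $X$ is defined over $\Qb$.

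\begin{theorem}\label{leray}
Let $X$ be quasi-projective, and $p$-seminormal outside a closed subset of
dimension $<p$. Assume that $X$ is defined over $\Qb$, or that $\Delta^j_X=0$
for $0\le j\le p-2$. Then
$$\Ch^p(X)=M^p\cap L^pH^{2p}(X,\Q).$$
\end{theorem}

For such projective varieties over $\Qb$, Arapura's conjecture therefore
implies \eqref{question}. We do not prove \eqref{question} itself in this
generality; Corollary \ref{nodes} gives an unconditional case with singular
locus of arbitrary dimension. Our last theorem says what happens without
$p$-seminormality. Let $F_\der$ be the derived Hodge filtration of Bhatt
\cite{Bh}.

\begin{theorem}\label{general}
\begin{itemize}
\item[(i)] For every projective scheme $X$ defined over $\Qb$ and every
sufficiently large finite $\cS$, one has $\Ch^p(X)=F^p_\der\cap N^p_\cS$.
\item[(ii)] Let $X$ be a normal irreducible quasi-projective complex variety.
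A class $\alpha$ lies in $N^p_\cS$ for every countable $\cS$ if and only if
$f^*\alpha\in\Ch^p(X')$ for some finite surjective $f:X'\to X$.
\item[(iii)] For each $p\ge2$ there is a normal projective variety $X$ over
$\Qb$ of dimension $2p$, whose singularities are ordinary double points along a
smooth subvariety of dimension $p$, with a class in $M^p\cap L^p$ which
satisfies {\rm (b)} and {\rm (c)} for every finite $\cS$ but is not in
$\Ch^p(X)$.
\end{itemize}
\end{theorem}

By (iii), neither of the bounds ``codimension $>p$'' and ``dimension $<p$''
can be improved. We do not know whether finite families suffice in (ii).

Like \cite{BRS}, we first realize a class on a simplicial resolution and then
descend it to $X$. Picard schemes and $1$-motives are not available for the
descent when $p>1$. We use instead the comparison of $K$-theory with homotopy
$K$-theory due to Corti\~nas, Haesemeyer, Schlichting and Weibel
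\cite{CHSW,CHW}, in the motivic form of Elmanto and Morrow \cite{EM}. It gives
an obstruction in a complex built from the $\Delta^j_X$. Higher Du Bois
conditions, as used in \cite{Sh,BPS}, make the $\Delta^j_X$ vanish. Here they do
not vanish, and two other facts are used. General position raises the degrees
of their local cohomology. Moreover, the $\C$-linear part of the obstruction
depends only on the class in singular cohomology, even on open subsets, so that
local topological information can be applied to it. Cycles in restricted
position with respect to a stratification are also studied in \cite{FR}, and
Theorem \ref{general}(ii) is close in spirit to the algebraic cocycles of
\cite{FL}.

\medskip
\noindent{\bf Notations.} Schemes are separated and of finite type over $\C$
unless another field is named, varieties are reduced schemes, and $p\ge1$. From
now on $H^*(X)$ is singular cohomology with rational coefficients, and its Tate
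twists are omitted. Cohomology of coherent sheaves is Zariski cohomology. For
$Y\to X$ and closed $Z\subseteq X$, we write $H^*_Z(Y)$ for cohomology with
supports in the preimage of $Z$. A complex \emph{lies in degrees $\ge m$} if its
cohomology vanishes in degrees $<m$.

\section{Higher seminormality and general position}

We fix a cubical hyperresolution $\pi_\bullet:X_\bullet\to X$ \cite{GNPP}, viewed
as a semi-simplicial scheme with finitely many terms, all smooth. It is built
from abstract blow-up squares. Hence it computes the value of any cdh sheaf of
complexes on $X$ and on its open subsets (cf.\ \cite{GN}). By definition
$\DB^j_X=R\pi_{\bullet*}\Omega^j_{X_\bullet}$. The complex $\Delta^j_X$ is
bounded above, and its cohomology sheaves are coherent and supported on the
singular locus.

\begin{proposition}\label{lci}
\begin{itemize}
\item[(i)] A scheme is $1$-seminormal if and only if it is reduced and
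seminormal.
\item[(ii)] A local complete intersection whose singular locus $\Sigma$ has
codimension $c>p$ is $p$-seminormal.
\end{itemize}
\end{proposition}

\begin{proof}
The complex $\DB^0_X$ lies in degrees $\ge0$, and $\cH^0(\DB^0_X)$ is the
structure sheaf of the seminormalization \cite[Proposition 5.2]{Sa}; see also
\cite[\S4]{BRS}. This gives (i).

In (ii), $X$ is normal, and we may assume it is irreducible. Since $X$ is
Cohen--Macaulay, the complex of sheaves $R\underline\Gamma_\Sigma\OO_X$ lies in
degrees $\ge c$. Locally $L\Omega^j_X$ is a complex of vector bundles in degrees
$[-j,0]$. So $R\underline\Gamma_\Sigma L\Omega^j_X$ lies in degrees $\ge c-j$.

For a local complete intersection, $\DB^j_X$ has depth $\ge\dim X-j$ at every
closed point. This is a consequence of \cite[Theorem E]{MP}; see \cite[\S2]{PS}.
By local duality, it says that $K=R\mathcal{H}om(\DB^j_X,\omega_X)$ has no
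cohomology in degrees $>j$, where $\omega_X$ is the canonical line bundle.
Therefore
$$R\underline\Gamma_\Sigma\DB^j_X=R\mathcal{H}om(K,R\underline\Gamma_\Sigma\omega_X)$$
also lies in degrees $\ge c-j$. It follows that
$\Delta^j_X=R\underline\Gamma_\Sigma\Delta^j_X$ lies in degrees
$\ge c-j-1\ge p-j$.
\end{proof}

\begin{lemma}\label{position}
Let $Y\to X$ be a morphism with $Y$ irreducible, and let $\cF$ be a coherent
sheaf on $X$. There is a finite family $\cS$ such that, whenever
$\codim_\cS Z\ge q$,
\begin{itemize}
\item[(i)] the preimage of $Z$ has codimension $\ge q$ in $Y$;
\item[(ii)] $H^a_Z(U,\cF)=0$ for all $a<q$ and all open $U\subseteq X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Partition the image of $Y$ into finitely many irreducible locally closed
sets $S$ over which the fibre dimension is a constant $e_S$. Put their closures
in $\cS$. The preimage of $Z\cap S$ has dimension at most
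$\dim S-q+e_S\le\dim Y-q$.

(ii) Passing to a finite affine cover and taking closures afterwards, we may
assume that $X$ is closed in a smooth irreducible variety $R$. Put in $\cS$ the
irreducible components of the supports of the sheaves
$\mathcal{E}xt^i_R(\cF,\OO_R)$. Those which occur for a given $i$ have
codimension $\ge i$ in $R$. Let $x\in Z$ be a point, not necessarily closed,
with $\cF_x\neq0$, and let $i$ be the projective dimension of $\cF_x$ over
$\OO_{R,x}$. Then $x$ lies on one of the components for this $i$, and has
codimension $\ge q$ in it. So $\dim\OO_{R,x}\ge i+q$, and $\cF_x$ has depth
$\ge q$ by the Auslander--Buchsbaum formula. This gives the vanishing.
\end{proof}

The next lemma is the easy half of our theorems. The reduction to Grassmannians
goes back to Fulton \cite{Fu}.

\begin{lemma}\label{easy}
Let $X$ be a quasi-projective scheme and $\alpha\in\Ch^p(X)$. Then $\alpha$ lies
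in $M^p\cap L^p\cap F^p_\der$, and satisfies conditions {\rm (b)} and {\rm (c)}
of Theorem \ref{main} for every countable $\cS$.
\end{lemma}

\begin{proof}
Every vector bundle has a globally generated twist, so $\alpha=\phi^*\gamma$
for a morphism $\phi$ to a product $G$ of Grassmannians and an algebraic class
$\gamma$. The first assertion follows by functoriality from the smooth case.

Lift $\gamma$ to $H^{2p}_{Y'}(G)$, where $Y'$ is closed of codimension $\ge p$.
The lift lies in $F^p$. By the effacement theorem of \cite{BO}, each point of
$G$ has a neighbourhood on which the lift vanishes once the support is enlarged
to a suitable closed set of codimension $\ge p-1$. A finite union of such sets
gives $Y\supseteq Y'$ of codimension $\ge p-1$ such that the image of the lift
in $H^{2p}_Y(G)$ is Zariski locally trivial. A connected group acts transitively
on $G$, and trivially on its cohomology. By the dimension statement in Kleiman's
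theorem \cite{Kl}, a very general element $g$ of this group satisfies
$\codim_\cS\phi^{-1}(gY')\ge p$ and $\codim_\cS\phi^{-1}(gY)\ge p-1$.
\end{proof}

We call $\cS$ \emph{sufficiently large} if it contains the irreducible
components of $X$ and the families of Lemma \ref{position}(i) for all components
of all $X_i$. If $X$ is $p$-seminormal, we require in addition that it contain
the families of Lemma \ref{position}(ii) for the sheaves $\cH^b(\Delta^j_X)$
with $j<p$. Only finitely many of these sheaves are then nonzero.

\section{Cohomology classes of perfect complexes}

Let $\Q(p)$ be the rational cdh-motivic complex. It is a cdh sheaf, and on
smooth varieties it computes the usual motivic cohomology. For smooth $V$ with
normal crossing compactification $\overline V$ and boundary $B$, put
$F^p(V)=R\Gamma(\overline V,\Omega^{\ge p}(\log B))$. The Deligne--Beilinson
complex $\Q(p)_\cD(V)$ is the homotopy fibre product of $R\Gamma(V_\an,\Q)$ and
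$F^p(V)$ over $R\Gamma(V_\an,\C)$. The regulator $\Q(p)\to\Q(p)_\cD$ is a
morphism of sheaves of complexes on smooth varieties, compatible with the purity
isomorphisms \cite{Be,EV,Hu}. We denote its two components by $\cl$ and
$r:\Q(p)\to F^p$. All of this extends to $X$ by means of $X_\bullet$. In
particular $M^p=\cl H^{2p}(X,\Q(p))$.

For $k=\Q$ or $\C$, let $\dR_{/k}$ be the Hodge-completed derived de Rham
complex. Its cohomology satisfies cdh descent, and for $k=\C$ it is
$H^*(X,\C)$; see \cite{Bh,EM}. The filtration $F_\der$ is induced by the
complexes $\dR^{\ge p}_{/\C}$. Write $L_\cdh$ for cdh sheafification, and put
$$D_k=\cone\bigl(L\Omega^{<p}_{/k}\to L_\cdh L\Omega^{<p}_{/k}\bigr).$$
Descent for $\dR_{/k}$ gives fibre sequences, natural in $k$,
\begin{equation}\label{hodgeseq}
\dR^{\ge p}_{/k}\longrightarrow L_\cdh\dR^{\ge p}_{/k}\longrightarrow D_k[-1].
\end{equation}
On a smooth variety the middle term for $k=\C$ is the Zariski cohomology of
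$\Omega^{\ge p}$. More generally $L_\cdh L\Omega^j_{/\C}$ restricts to $\DB^j_X$
on $X$, because cdh and Zariski cohomology of $\Omega^j$ agree on smooth
varieties \cite{CHW}.

We use the following results of \cite[Theorem 1.1, \S\S1.1--1.2]{EM}. There are
complexes $\Q(j)^\mot$ such that the $\Q(j)^\mot[2j]$ are the Adams eigenspaces
of rational $K$-theory. Their cdh sheafifications are the $\Q(j)$, and both
commute with filtered limits of schemes with affine transition maps. Finally,
$\Q(p)^\mot$ is the homotopy fibre product of $\Q(p)$ and $\dR^{\ge p}_{/\Q}$
over $L_\cdh\dR^{\ge p}_{/\Q}$. Thus there is a fibre sequence
$$\Q(p)^\mot\longrightarrow\Q(p)\xrightarrow{\ o\ }D_\Q[-1].$$
The topological Chern character is the realization of the motivic one.
Therefore
\begin{equation}\label{criterion}
\Ch^p_Z(X)=\{\cl(\xi)\ :\ \xi\in H^{2p}_Z(X,\Q(p)),\ \ o(\xi)=0
\text{ in }H^{2p-1}_Z(X,D_\Q)\}.
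\end{equation}
Let $\bar o$ be the composite of $o$ with $D_\Q[-1]\to D_\C[-1]$. By
construction it factors as
\begin{equation}\label{factor}
\Q(p)\xrightarrow{\ t\ }L_\cdh\dR^{\ge p}_{/\C}\longrightarrow D_\C[-1].
\end{equation}

The difference between $o$ and $\bar o$ comes from $\Omega^1_{\C/\Q}$, as in the
deformation theory of cycles \cite{BEK}.

\begin{lemma}\label{pieces}
On $X$, the complex $D_\C$ is a finite iterated extension of the complexes
$\Delta^j_X[-j]$ with $0\le j<p$. The fibre of $D_\Q\to D_\C$ is a finite
iterated extension of the complexes $\Omega^i_{\C/\Q}\otimes_\C\Delta^j_X[-i-j]$
with $i\ge1$, $j\ge0$ and $i+j<p$.
\end{lemma}

\begin{proof}
The Hodge filtration of $L\Omega^{<p}_{/k}$ has graded pieces
$L\Omega^m_{/k}[-m]$ for $m<p$. The transitivity triangle gives $L\Omega^m_{/\Q}$
a functorial finite filtration with graded pieces
$\Omega^i_{\C/\Q}\otimes_\C L\Omega^{m-i}_{/\C}$. The map to $L\Omega^m_{/\C}$ is
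the projection to the piece $i=0$. Now apply $L_\cdh$, which is exact and
commutes with direct sums, and take cones.
\end{proof}

\begin{lemma}\label{qbar}
Assume that $X$ is defined over $\Qb$, or that $\Delta^j_X=0$ for $j\le p-2$.
Then every element of $M^p$ is $\cl(\xi)$ for some $\xi$ with the property that
$\bar o(\xi)=0$ implies $o(\xi)=0$.
\end{lemma}

\begin{proof}
In the second case $D_\Q=D_\C$ by Lemma \ref{pieces}. In the first case, let
$X_{\Qb}$ be a model. A motivic class on $X$ comes from $X_{\Qb}\times T$ for an
irreducible $\Qb$-variety $T$. As $T(\C)$ is connected, specializing at a point
of $T(\Qb)$ does not change its class in $H^{2p}(X)$. So we may take $\xi$ to be
the pullback of a class $\xi_0$ on $X_{\Qb}$. The cotangent complex of $\Qb/\Q$
vanishes, so flat base change gives
$$H^{2p-1}(X_{\Qb},D_\Q)\otimes_{\Qb}\C=H^{2p-1}(X,D_\C).$$
Under this identification $\bar o(\xi)=o(\xi_0)\otimes1$. If it vanishes, so do
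$o(\xi_0)$ and its pullback $o(\xi)$.
\end{proof}

\begin{lemma}\label{dlog}
There is a constant $\lambda\in\C$ such that, on smooth varieties, $t$ is
homotopic to $\lambda$ times the composite
$r':\Q(p)\xrightarrow{r}F^p\to\Omega^{\ge p}$.
\end{lemma}

\begin{proof}
We work in the derived category of Zariski sheaves on all smooth varieties.
There $\Q(p)$ has no cohomology sheaves in degrees $>p$, and $\Omega^{\ge p}$ has
none in degrees $<p$. So a morphism between them is determined by the induced
map $\cH^p(\Q(p))\to\Omega^p$. Since $\Omega^p$ is torsion free, this map is
determined by its values on function fields. For a field, $H^p(-,\Q(p))$ is
rational Milnor $K$-theory \cite{To}, which is spanned by symbols. Hence the
morphism is determined by the image of the universal symbol $\{z_1,\dots,z_p\}$
on $\mathbb G_m^p$. Write this image as
$$u(z_1,\dots,z_p)\,d\log z_1\wedge\dots\wedge d\log z_p,$$
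with $u$ a Laurent polynomial. Squaring all coordinates multiplies both the
symbol and the logarithmic form by $2^p$. So $u(z_1^2,\dots,z_p^2)=u(z_1,\dots,z_p)$,
and $u$ is constant. For $r'$ this constant is nonzero.
\end{proof}

By a \emph{diagram} $P$ over $X$ we mean either a pair $(U,U\setminus Z)$ with
$U\subseteq X$ open, or a truncated semi-simplicial $X$-scheme
$(U_i)_{0\le i\le m}$ whose terms are finite disjoint unions of open subsets of
$X$. The cohomology of $P$ is cohomology with supports in the first case, and
the cohomology of the total complex in the second.

\begin{proposition}\label{key}
Let $P$ be a diagram over a scheme $X$, and let $\xi\in H^{2p}(P,\Q(p))$. If
$\cl(\xi)=0$ in $H^{2p}(P)$, then $\bar o(\xi)=0$ in $H^{2p-1}(P,D_\C)$.
\end{proposition}

\begin{proof}
The source and target of $t$ are cdh sheaves, so their cohomology on $P$ can be
computed on $P'=P\times_XX_\bullet$. This is a finite diagram of smooth
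varieties, and it admits compatible normal crossing compactifications. The
associated total complex is a mixed Hodge complex, so its differential is strict
for the Hodge filtration \cite[\S8.1]{De}. In other words,
$H^{2p}(P',F^p)\to H^{2p}(P,\C)$ is injective. It sends $r(\xi)$ to
$\cl(\xi)=0$. Thus $r(\xi)=0$, and $t(\xi)=0$ by Lemma \ref{dlog}. Now use
\eqref{factor}.
\end{proof}

It remains to produce motivic classes. This needs no hypothesis on the
singularities.

\begin{proposition}\label{motivic}
Let $X$ be a scheme and $\cS$ sufficiently large. Consider
$\cl:H^{2p}_Z(X,\Q(p))\to H^{2p}_Z(X)$.
\begin{itemize}
\item[(i)] If $\codim_\cS Z\ge p$, then $\cl$ is bijective.
\item[(ii)] If $\codim_\cS Z\ge p-1$, then a class $\alpha\in F^p\cap H^{2p}_Z(X)$
which is Zariski locally in the image of $\cl$ is in the image of $\cl$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The preimage of $Z$ in each $X_i$ has codimension $\ge p$. So on $X_i$ both
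theories with supports vanish in degrees $<2p$. In degree $2p$ both are the
space of codimension $p$ cycles with the given support. The spectral sequence of
$X_\bullet$ gives the claim.

(ii) Let $\cC(w)$ be the cone of $\Q(w)\to\Q(w)_\cD$. For a smooth variety $T$
we recall the following facts.
\begin{itemize}
\item For $w\le0$ one has $\Q(w)_\cD(T)=R\Gamma(T_\an,\Q)$. Hence $\cC(w)(T)$
lies in degrees $\ge0$ if $w<0$, and in degrees $\ge1$ if $w=0$.
\item One has $H^0(T,\Q(1)_\cD)=0$ and $H^1(T,\Q(1)_\cD)=\OO(T)^*_\Q$
\cite[2.12]{EV}. Hence $\Q(1)=\tau_{\le1}\Q(1)_\cD$ as complexes of Zariski
sheaves, and $\cC(1)(T)$ lies in degrees $\ge2$.
\item The kernel of $H^2(T,\Q(1)_\cD)\to H^2(T)$ lies in the image of
$\Pic(T)_\Q$. Indeed, it is a quotient of $H^1(T,\C)/F^1=H^1(\overline T,\OO)$,
so it comes from $H^2(\overline T,\Q(1)_\cD)=\Pic(\overline T)_\Q$.
\end{itemize}
Let $V$ be smooth and $Y\subseteq V$ closed. Stratify $Y$ by smooth pieces. By
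purity, a piece $T$ of codimension $e$ contributes $\cC(p-e)(T)[-2e]$ to
$R\Gamma_Y(V,\cC(p))$. The first two facts give
\begin{equation}\label{van}
H^n_Y(V,\cC(p))=0\quad\text{for }
\begin{cases} n<2p,&\text{if }\codim Y\ge p-1,\\ n\le2p,&\text{if }\codim Y\ge p.\end{cases}
\end{equation}

Since $\alpha\in F^p$, it lifts to $\alpha_\cD\in H^{2p}_Z(X_\bullet,\Q(p)_\cD)$.
It suffices to show that the image of $\alpha_\cD$ in
$H^{2p}_Z(X_\bullet,\cC(p))$ is zero. By the first case of \eqref{van}, this
group injects into $H^{2p}_{Z_0}(X_0,\cC(p))$, where $Z_0$ is the preimage of
$Z$. By the second case, we may remove from $X_0$ any closed subset of $Z_0$ of
codimension $\ge p$ in $X_0$. So we may assume that $T=Z_0$ is smooth of pure
codimension $p-1$. Then $\alpha$ restricts to an element of $H^2(T)$ which is
locally a rational divisor class. After shrinking $T$ once more, this element is
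zero. By the third fact, the restriction of $\alpha_\cD$ comes from
$\Pic(T)_\Q=H^2(T,\Q(1))$. Its image in $H^2(T,\cC(1))$ therefore vanishes.
\end{proof}

\section{$(p,p)$-classes and finite coverings}

This section contains the proof of Theorem \ref{general}. It is not used in
Section 5.

\begin{proof}[Proof of Theorem \ref{general}{\rm (i)}]
One inclusion is Lemma \ref{easy}. Let $\alpha\in F^p_\der\cap N^p_\cS$. By
Proposition \ref{motivic}(i), $\alpha\in M^p$. Write $\alpha=\cl(\xi)$ as in
Lemma \ref{qbar}, and lift $\alpha$ to $\beta\in H^{2p}(X,\dR^{\ge p}_{/\C})$.
Since $X$ is proper, $H^{2p}(X_\bullet,\Omega^{\ge p})$ injects into
$H^{2p}(X,\C)$. So Lemma \ref{dlog} shows that $t(\xi)$ is the image of
$\lambda\beta$. By \eqref{hodgeseq} and \eqref{factor}, $\bar o(\xi)=0$. Hence
$o(\xi)=0$, and \eqref{criterion} applies.
\end{proof}

Let $f:X'\to X$ be a finite surjective morphism of irreducible varieties, with
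$X$ normal. Let $X''$ be the normalization of $X$ in a finite Galois extension
of $\C(X)$ containing $\C(X')$, with group $G$. Then $X=X''/G$. The formula
\begin{equation}\label{trace}
\Tr_f(s)|_{X''}=\frac{\deg f}{|G|}\sum_{g\in G}g^*(s|_{X''})
\end{equation}
defines a map of analytic sheaves $\Tr_f:f_*\Q\to\Q$. It induces traces on
cohomology, with or without supports, and $\Tr_ff^*=\deg f$.

\begin{proof}[Proof of Theorem \ref{general}{\rm (ii)}]
Suppose $f^*\alpha\in\Ch^p(X')$; we may take $X'$ to be an irreducible variety.
Apply Lemma \ref{easy} on $X'$ to the components of the preimages of the members
of $\cS$. It gives a support $Z'$ for $f^*\alpha$ with $\codim_\cS f(Z')\ge p$.
Taking the trace shows that $\alpha$ vanishes off $f(Z')$.

Conversely, let $X$ be defined over a countable algebraically closed field
$k\subset\C$. Let $\cS$ consist of all irreducible closed subsets defined over
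$k$, and let $\alpha$ come from $H^{2p}_Z(X)$ with $\codim_\cS Z\ge p$. The proof
of Lemma \ref{position}(i) shows that $Z$ has preimage of codimension $\ge p$
under every $k$-morphism from an irreducible variety to $X$. Apply this to a
smooth proper hypercovering over $k$ which starts with a resolution
$\widetilde X$. We find that $H^{2p}_Z(X)$ injects into the space of cycles
$H^{2p}_Z(\widetilde X)$. Applied to the exceptional locus, it shows that no
component of such a cycle is exceptional. Hence $H^{2p}_Z(X)$ injects into
$H^{2p}_Z(X_{\rm reg})$, which has as a basis the codimension $p$ components of
$Z$.

We shall show, for $Z$ irreducible of codimension $p$, that some class in
$H^{2p}_Z(X)$ which is nonzero on $X_{\rm reg}$ is the trace of a class $\ch_p$
with supports on a finite covering. It then follows that $\alpha$ is a linear
combination of traces of elements of $\Ch^p$. By \eqref{trace}, its pullback to
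a common Galois covering lies in $\Ch^p$.

Spread $Z$ out to an irreducible closed subset $\mathcal Z\subseteq X\times T$
over $k$, where $T$ is smooth and affine of dimension $m\ge p$. Thus $Z$ is the
fibre over a $k$-generic point $t_0\in T(\C)$. Consider the closed set of points
at which the fibre of $\mathcal Z\to X$ has dimension $>m-p$. Let $W'$ be one of
its components, and let $V\in\cS$ be the closure of the image of $W'$ in $X$.
Then $\dim W'>\dim V+m-p$. If $W'$ dominated $T$, we would get
$\dim(Z\cap V)>\dim V-p$. So after shrinking $T$, all fibres of
$\mathcal Z\to X$ have dimension $\le m-p$.

A general hypersurface of large degree $d$ through $t_0$ contains no
positive-dimensional component of any of these fibres. Indeed, containing one
imposes at least $d$ conditions, and the components vary in families of
dimension $\le\dim X$. Cutting $m-p$ times and shrinking, we obtain a smooth
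locally closed $T'\ni t_0$ of dimension $p$ such that
$\mathcal Z\cap(X\times T')$ is quasi-finite over $X$. Let $W$ be a component of
this intersection containing $Z\times\{t_0\}$. Its dimension is at least
$\dim X$, so it dominates $X$. By Zariski's main theorem, $W$ is open in an
irreducible variety $X'$ finite over $X$.

The fibre $Z\times\{t_0\}$ of $W\to T'$ is proper over $X$, hence closed in
$X'$. So the derived pullback to $W$ of the skyscraper sheaf at $t_0$ extends by
zero to a perfect complex on $X'$. The trace of its class $\ch_p$ lies in
$H^{2p}_Z(X)$. Its coefficient along $Z$ is the multiplicity of a parameter ideal
in the local ring of $W$ at $Z\times\{t_0\}$, which is positive.
\end{proof}

For (iii) we need a local computation. We work over $\Qb$ and omit wedge signs.
For $n\ge2$ let $Q_n\subset\mathbb A^{n+1}$ be the cone $x_0x_1=x_2^2-h$, where
$h=x_3^2+\dots+x_n^2$, and let $v$ be its vertex. Its canonical sheaf is
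generated by $\omega_n=dx_0\,dx_2\cdots dx_n/x_0$. The K\"ahler $n$-forms
generate the subsheaf of multiples of $\omega_n$ by the Jacobian ideal, which is
$\mathfrak m_v$.

\begin{lemma}\label{cone}
There are a normal irreducible variety $W$, a finite surjective morphism
$g:W\to Q_n$ with a single point $w$ over $v$, and functions $s_1,\dots,s_n$ on
$W$ vanishing at $w$, such that $\Tr_g(ds_1\cdots ds_n)$ generates the canonical
sheaf at $v$.
\end{lemma}

\begin{proof}
Consider domains obtained from the coordinate ring by successively adjoining
square roots of homogeneous elements of positive degree. They are positively
graded by rational numbers, so the Euler vector field $\epsilon$ acts on them.
We claim that $\omega_n$, as a rational form, is a K\"ahler form on such a domain.

If $n=2$, put $a^2=x_0$ and $b=x_2/a$. Then $b^2=x_1$ and $\omega_2=2\,da\,db$.
If $n\ge3$, put
$$\rho^2=h,\quad a^2=x_0,\quad c^2=x_2-\rho,\quad e^2=x_2+\rho,\quad b=ce/a.$$
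Then $b^2=x_1$, and
$$\eta:=dx_0\,dx_2\,d\rho/x_0=4b\,da\,dc\,de$$
is K\"ahler. For $n=3$ we take $\rho=x_3$, so that $\omega_3=\eta$. For $n\ge4$
the cone $\rho^2=h$ is isomorphic to $Q_{n-2}$, with canonical generator
$\omega'=dx_3\cdots dx_n/\rho$. By induction $\omega'$ becomes K\"ahler after
adjoining more square roots, and so does its contraction $\iota_\epsilon\omega'$.
Contracting the identity $d\rho\wedge\omega'=0$ gives
$d\rho\wedge\iota_\epsilon\omega'=\rho\,\omega'$. Hence
$\omega_n=\eta\wedge\iota_\epsilon\omega'$, which proves the claim.

Let $W$ be the spectrum of the normalization of this domain. It is positively
graded, so it has one point over $v$. Since $\omega_n$ is homogeneous of degree
$n-1$, we have $(n-1)\omega_n=d\,\iota_\epsilon\omega_n$. Thus on $W$ the form
$\omega_n$ is a sum of forms $ds_1\cdots ds_n$ with $s_i(w)=0$. Their traces are
regular on the smooth locus, so they are sections of the canonical sheaf. They
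add up to $(\deg g)\,\omega_n$, so one of them is a generator at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm (iii)}]
Apply Lemma \ref{cone} with $n=p$, and choose $N$ with
$\mathfrak m_w^N\subseteq\mathfrak m_v\OO_{W,w}$. Let $E$ be an elliptic curve
over $\Qb$. Choose a local parameter $z$ at its origin such that an invariant
differential has the form $(1+O(z^N))\,dz$. Put $A=E^p$, and let $\theta$ be the
product of these differentials.

On an \'etale neighbourhood of $w$ there is a map $\phi=(\phi_i)$ to $A$ with
$\phi(w)=0$ and $z\circ\phi_i=s_i$. Since $g$ is finite and $g^{-1}(v)=\{w\}$, we
may take the neighbourhood to be $W_0=W\times_{Q_p}Y_0$. Here $Y_0\to Q_p$ is
\'etale, affine and connected, with a single point $y$ over $v$. The variety
$W_0$ is normal and connected. We have $\phi^*\theta=u\,ds_1\cdots ds_p$ with
$u\equiv1$ modulo $\mathfrak m_y$. Therefore
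\begin{equation}\label{generator}
\Tr(\phi^*\theta)\text{ generates the canonical sheaf of $Y_0$ at }y.
\end{equation}
As $Y_0$ is normal, $\phi$ defines a morphism $Y_0\to\mathrm{Sym}^{\deg g}A$. Let
$Y\supseteq Y_0$ be a projective variety, smooth away from $y$, to which this
morphism extends. Let $\overline W$ be the normalization of $Y$ in the function
field of $W_0$. The closure of the graph of $\phi$ is finite and birational over
$\overline W$, so $\phi$ extends to $\overline W$. Put $X=Y\times A$, and let
$$f:\overline W\times A\to X,\qquad
\psi:\overline W\times A\to A,\quad\psi(x,a)=a-\phi(x),$$
where $f$ is the natural finite map. Define $\alpha=\Tr_f\psi^*[\mathrm{pt}]\in H^{2p}(X)$.

Let $\cS$ be finite; we may assume it is sufficiently large. For general
$b=(b_1,b')\in E\times E^{p-1}$, the sets $Z'=f(\psi^{-1}(b))$ and
$Z=f(\psi^{-1}(E\times b'))$ satisfy $\codim_\cS Z'\ge p$ and
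$\codim_\cS Z\ge p-1$, by \cite{Kl}. The class $\alpha$ has a natural lift to
$H^{2p}_{Z'}(X)$. So (b) holds, and by Proposition \ref{motivic}(i) the lift is
motivic. In particular it lies in $F^p$, and $\alpha\in M^p$.

Since $f$ is finite, every line bundle on $\overline W\times A$ is trivial
Zariski locally \emph{on $X$}. The class of $b$ in $H^{2p}_{E\times b'}(A)$ is
the product of the class of $E\times b'$ with a first Chern class. Hence the
image of our lift in $H^{2p}_Z(X)$ is Zariski locally trivial, and (c) holds.
Likewise, let $\mu$ be the map from $(\overline W\times A)_\an$ to the Zariski
site of $X$. Each first Chern class lifts to $H^2(X,\tau_{\le1}R\mu_*\Q)$. The
class $\psi^*[\mathrm{pt}]$ is a product of $p$ of these, so it lifts to
$H^{2p}(X,\tau_{\le p}R\mu_*\Q)$. Taking the trace gives $\alpha\in L^p$.

Let $\widetilde Y$ be the blow-up of $y$. The pullback of $\alpha$ to
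$\widetilde Y\times A$ is supported on a set finite over $\widetilde Y$. So it is
the class of a cycle all of whose components dominate $\widetilde Y$, and
generically this cycle is the image of the graph of $\phi$. Its K\"unneth
component in $H^0(\widetilde Y,\Omega^p)\otimes H^p(A,\OO_A)$ is therefore
$\Tr(\phi^*\theta)$ tensored with a generator of the line $H^p(A,\OO_A)$.

On the other hand, vector bundles have functorial Chern characters in
$H^p(X,\Omega^p_X)$; this constraint is exploited in \cite{AK}. Project
$\Omega^p_X$ to the pullback of $\Omega^p_Y$ and use the K\"unneth formula. If
$\alpha$ were in $\Ch^p(X)$, the component above would come from
$H^0(Y,\Omega^p_Y)\otimes H^p(A,\OO_A)$. This contradicts \eqref{generator},
because no K\"ahler form generates the canonical sheaf at $y$.
\end{proof}

\begin{remark}
Without the complete intersection hypothesis, no bound on the codimension of the
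singular locus is enough. Let $A$ be an abelian variety of dimension $n\ge2$
with an ample class $h$. Let $f:A\times A\to X=(A/\pm1)\times A$ be the quotient
map and $\psi$ the difference map. As above, $\alpha=\Tr_f\psi^*h^2$ lies in
$N^2_\cS$ for all finite $\cS$. The component of $f^*\alpha$ in
$H^0(A,\Omega^2)\otimes H^2(A,\OO)$ is nonzero. But K\"ahler $2$-forms on
$A/\pm1$ pull back to forms which vanish at the origin, hence identically. So
$\alpha\notin\Ch^2(X)$, although the singular locus has codimension $n$.
\end{remark}

\section{$(p,p)$-classes on $p$-seminormal varieties}

We treat the Leray filtration first, and then the theorems with supports.

\begin{proof}[Proof of Theorem \ref{leray}]
One inclusion is Lemma \ref{easy}. Let $\alpha\in M^p\cap L^p$, and write
$\alpha=\cl(\xi)$ as in Lemma \ref{qbar}. By \eqref{criterion} it suffices to
prove that $\bar o(\xi)=0$.

Let $K$ be the complex of presheaves $U\mapsto\tau_{\le p}R\Gamma(U_\an,\Q)$ on
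$X$. By the definition of $L^p$, the class $\alpha$ comes from the Zariski
hypercohomology of the sheafification of $K$. By Verdier's theorem
\cite[V, 7.4.1]{SGA}, it comes from the total complex of $K(U_\bullet)$ for some
Zariski hypercovering $U_\bullet$ of $X$. Since $X$ is noetherian, we may take
each $U_i$ to be a finite disjoint union of open sets. Let
$P=(U_i)_{i\le p-1}$. The total complex of $K$ on $P$ has no cohomology above
degree $2p-1$. So $\alpha$ vanishes on $P$. By Proposition \ref{key},
$\bar o(\xi)$ vanishes on $P$ as well.

Put $D'=\tau_{\ge p}D_\C$, truncating as a complex of sheaves on $X$. It now
suffices to show that both maps
$$H^{2p-1}(X,D_\C)\longrightarrow H^{2p-1}(X,D')\longrightarrow H^{2p-1}(P,D')$$
are injective. By Lemma \ref{pieces}, $D_\C$ lies in degrees $\ge p$ on the
$p$-seminormal locus. So $\tau_{\le p-1}D_\C$ is supported on a closed set of
dimension $\le p-1$, and has no hypercohomology above degree $2p-2$. This gives
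the first injectivity. For the second, compute $H^*(X,D')$ by the double complex
of $U_\bullet$. Restriction to $P$ discards the columns $i\ge p$. These lie in
total degrees $\ge2p$, because $D'$ lies in degrees $\ge p$.
\end{proof}

\begin{corollary}\label{nodes}
Let $X$ be a projective variety over $\Qb$. Suppose that near each singular
point $X$ is \'etale locally the product of a smooth variety and an ordinary
double point of even dimension $c>p$. Then
$$\Ch^p(X)=F^p\cap L^pH^{2p}(X)=L^pH^{2p}(X).$$
\end{corollary}

\begin{proof}
By Proposition \ref{lci} and Theorem \ref{leray}, it suffices to show
$L^p\subseteq M^p$. The blow-up $\widetilde X$ of the singular locus $\Sigma$ is
smooth. Its exceptional divisor $\iota:E\to\widetilde X$ is a smooth quadric
bundle over $\Sigma$ of odd relative dimension $c-1$. Put $h=-\iota^*[E]$, and
let $H$ denote either singular or rational motivic cohomology. Then
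$1,h,\dots,h^{c-1}$ is a basis of $H(E)$ over $H(\Sigma)$. Indeed, this holds
for a split odd-dimensional quadric, and both theories satisfy \'etale descent.
Descent for the blow-up square gives a long exact sequence
$$\cdots\to H^n(X)\to H^n(\widetilde X)\to H^n(E)/H^n(\Sigma)\to\cdots.$$
The map to $H^n(E)/H^n(\Sigma)$ has the section
$h^i\sigma\mapsto-\iota_*(h^{i-1}\sigma)$. So $H(X)$ is a retract of
$H(\widetilde X)$, compatibly with $\cl$. A class in $L^pH^{2p}(X)$ becomes
algebraic on $\widetilde X$ by \cite{BO}. Applying the retraction shows that it
lies in $M^p$.
\end{proof}

\begin{lemma}\label{depth}
Let $X$ be $p$-seminormal and $\cS$ sufficiently large.
\begin{itemize}
\item[(i)] If $\codim_\cS Z\ge p$, then $H^{2p-1}_Z(X,D_\Q)=0$.
\item[(ii)] If $\codim_\cS Z\ge p-1$, then for every Zariski open cover
$\{U_\nu\}$ of $X$ the map
$$H^{2p-1}_Z(X,D_\Q)\longrightarrow\prod_\nu H^{2p-1}_Z(U_\nu,D_\C)$$
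is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\codim_\cS Z\ge q$ and $j<p$. The group $H^a_Z(U,\cH^b(\Delta^j_X))$
vanishes for $a<q$ by Lemma \ref{position}(ii), and for $b+j<p$ by
$p$-seminormality. Cohomology with supports commutes with direct sums. So for
every open $U$,
$$H^n_Z\bigl(U,\ \Omega^i_{\C/\Q}\otimes\Delta^j_X[-i-j]\bigr)=0
\qquad\text{for }n<p+q+i.$$
With $q=p$, Lemma \ref{pieces} gives (i). Now let $q=p-1$. The vanishing for
$i\ge1$ shows that $H^{2p-1}_Z(X,D_\Q)$ injects into $H^{2p-1}_Z(X,D_\C)$. The
vanishing for $i=0$ shows that $H^n_Z(U,D_\C)=0$ for all $U$ and all $n<2p-1$.
Hence $U\mapsto H^{2p-1}_Z(U,D_\C)$ is a sheaf, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supports}]
Part (i) follows from \eqref{criterion}, Proposition \ref{motivic}(i) and Lemma
\ref{depth}(i).

In (ii), the conditions are necessary because $\cl$ factors through
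Deligne--Beilinson cohomology. Conversely, let $\alpha\in F^p\cap H^{2p}_Z(X)$
lie in $\Ch^p_Z$ on each member of an open cover $\{U_\nu\}$. By
\eqref{criterion}, $\alpha|_{U_\nu}=\cl(\xi_\nu)$ with $o(\xi_\nu)=0$. By
Proposition \ref{motivic}(ii), $\alpha=\cl(\xi)$ for a global class
$\xi\in H^{2p}_Z(X,\Q(p))$. The difference $\xi|_{U_\nu}-\xi_\nu$ has class zero
in $H^{2p}_Z(U_\nu)$. So Proposition \ref{key} gives
$$\bar o(\xi)|_{U_\nu}=\bar o(\xi_\nu)=0.$$
By Lemma \ref{depth}(ii), $o(\xi)=0$. Thus $\alpha\in\Ch^p_Z(X)$.
\end{proof}

\begin{remark}\label{integral}
Take $p=1$ and $Z=X$. The class $\ch_1$ of a perfect complex is the first Chern
class of its determinant. So Theorem \ref{supports}(ii) reads
$\NS(X)_\Q=F^1\cap H^2_{\ZL}(X)$. For proper $X$, the exponential sequence shows
that $H^2(X,\Z)/\NS(X)$ embeds in $H^2(X,\OO_X)$, and is therefore torsion free.
This recovers \eqref{brs}.
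\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy}, (a) implies (b) and (c). A class satisfying (b) lifts to
$H^{2p}_Z(X)$ for some $Z$ with $\codim_\cS Z\ge p$, and this group equals
$\Ch^p_Z(X)$ by Theorem \ref{supports}(i). A class satisfying (c) is the image
of an element of $\Ch^p_Z(X)$ by Theorem \ref{supports}(ii). In both cases,
forgetting the support gives (a).
\end{proof}

\begin{thebibliography}{CHSW}
\small

\bibitem[Ar]{Ar} D.~Arapura, \emph{A Lefschetz $(1,1)$ theorem for singular
varieties}, arXiv:1605.00587.

\bibitem[AK]{AK} D.~Arapura, S.-J.~Kang, \emph{K\"ahler--de Rham cohomology and
Chern classes}, Comm. Algebra 39 (2011).

\bibitem[BRS]{BRS} L.~Barbieri-Viale, A.~Rosenschon, V.~Srinivas, \emph{The
N\'eron--Severi group of a proper seminormal complex variety}, Math. Z. 261
(2009); arXiv:math/0511558.

\bibitem[BVS]{BVS} L.~Barbieri-Viale, V.~Srinivas, \emph{The N\'eron--Severi
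group and the mixed Hodge structure on $H^2$}, J. Reine Angew. Math. 450 (1994).

\bibitem[Be]{Be} A.~Beilinson, \emph{Higher regulators and values of
$L$-functions}, J. Soviet Math. 30 (1985).

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology},
arXiv:1207.6193.

\bibitem[BiS]{BiS} J.~Biswas, V.~Srinivas, \emph{A Lefschetz $(1,1)$ theorem for
normal projective complex varieties}, Duke Math. J. 101 (2000).

\bibitem[BEK]{BEK} S.~Bloch, H.~Esnault, M.~Kerz, \emph{Deformation of algebraic
cycle classes in characteristic zero}, Algebr. Geom. 1 (2014).

\bibitem[BO]{BO} S.~Bloch, A.~Ogus, \emph{Gersten's conjecture and the homology
of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[BPS]{BPS} A.~Burke, M.~Popa, W.~Shen, \emph{Negative $K$-theory, motivic
cohomology, and Hodge theory}, arXiv:2607.12672.

\bibitem[Co]{Co} A.~Collino, \emph{Quillen's $K$-theory and algebraic cycles on
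almost non-singular varieties}, Illinois J. Math. 25 (1981).

\bibitem[CHSW]{CHSW} G.~Corti\~nas, C.~Haesemeyer, M.~Schlichting, C.~Weibel,
\emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math.
167 (2008).

\bibitem[CHW]{CHW} G.~Corti\~nas, C.~Haesemeyer, C.~Weibel, \emph{$K$-regularity,
cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc.
21 (2008).

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44
(1974).

\bibitem[EM]{EM} E.~Elmanto, M.~Morrow, \emph{Motivic cohomology of
equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, \emph{Deligne--Beilinson cohomology},
in: Beilinson's conjectures on special values of $L$-functions, Academic Press,
1988.

\bibitem[FL]{FL} E.~Friedlander, H.~B.~Lawson, \emph{A theory of algebraic
cocycles}, Ann. of Math. 136 (1992).

\bibitem[FR]{FR} E.~Friedlander, J.~Ross, \emph{An approach to intersection
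theory on singular varieties using motivic complexes}, arXiv:1311.5538.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Rational equivalence on singular varieties},
Publ. Math. IH\'ES 45 (1975).

\bibitem[GN]{GN} F.~Guill\'en, V.~Navarro Aznar, \emph{Un crit\`ere d'extension
des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002).

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza,
F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture
Notes in Math. 1335, Springer, 1988.

\bibitem[Hu]{Hu} A.~Huber, \emph{Realization of Voevodsky's motives}, J.
Algebraic Geom. 9 (2000); corrigendum, ibid. 13 (2004).

\bibitem[Ja]{Ja} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, with
appendices by S.~Bloch and C.~Schoen, Lecture Notes in Math. 1400, Springer,
1990.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate},
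Compositio Math. 28 (1974).

\bibitem[MP]{MP} M.~Musta\c t\u a, M.~Popa, \emph{Hodge filtration on local
cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi
10 (2022).

\bibitem[PS]{PS} M.~Popa, W.~Shen, \emph{Du Bois complexes of cones over singular
varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593.

\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties},
Math. Ann. 316 (2000).

\bibitem[SGA4]{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 270,
Springer, 1972.

\bibitem[Sh]{Sh} W.~Shen, \emph{On higher Du Bois singularities and
$K$-regularity}, arXiv:2504.12402.

\bibitem[SS]{SS} K.~V.~Shuddhodan, V.~Srinivas, \emph{N\'eron--Severi groups of
proper schemes over finite fields}, arXiv:2607.11777.

\bibitem[To]{To} B.~Totaro, \emph{Milnor $K$-theory is the simplest part of
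algebraic $K$-theory}, $K$-Theory 6 (1992).

\end{thebibliography}
\end{document}
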